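\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,textwidth=16.7cm,textheight=23.4cm,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of uniform velocity support]
{A Short Proof of Uniform Velocity Support\\ for the Repulsive Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a recent theorem of Z.~Wang: for nonnegative data in $C_c^1(\R^6)$, particle speeds in the three-dimensional repulsive Vlasov--Poisson system are bounded uniformly in time. The proof rests on a localized form of the energy identity. With a weight that blows up on a plane, the identity shows that little energy lies near the edge of the expanding cloud. With a step that travels with a fast particle, it bounds the force on that particle by the energy ahead of it. We use no optimal transport, no velocity moment above the second, and no earlier growth estimate.
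\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{The model and the velocity support}

Consider a cloud of identical charges that interact only through the electric field they create. Its phase-space density $f(t,x,v)\geq0$ solves the repulsive Vlasov--Poisson system
\begin{equation}\label{eq:VP}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\qquad f|_{t=0}=f_0,\qquad t\geq0,\ x,v\in\R^3,\\
&E=-\nabla_xU=K*\rho,\qquad U=\frac1{4\pi|x|}*\rho,\qquad \rho=\int_{\R^3}f\dd v,
\end{aligned}
\right.
\end{equation}
where $K(z)=z/(4\pi|z|^3)$. The particles follow the characteristics $\dd X/\dd t=V$, $\dd V/\dd t=E(t,X)$. Conservation of energy bounds their mean square speed. Our subject is the largest speed,
\[
R_f(t)=\sup\{|v|:(x,v)\in\operatorname{supp}f(t)\}.
\]

\subsection{Previous results and the main theorem}

For $0\leq f_0\in C_c^1(\R^6)$, the system has a unique global $C^1$ solution, whose support is bounded on bounded time intervals. Its characteristic flow is $C^1$ and preserves volume, and $f$ is constant along it. This is the classical theory of Pfaffelmoser~\cite{Pfaffelmoser}, Schaeffer~\cite{Schaeffer}, and Lions and Perthame~\cite{LionsPerthame}; see~\cite{ReinSurvey}. It is the only result on \eqref{eq:VP} that we use without proof.

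The basic dispersive estimate is due to Illner and Rein~\cite{IllnerRein} and to Perthame~\cite{Perthame}. Under spherical symmetry, the large-time behavior is described by Horst~\cite{Horst} and Pankavich~\cite{Pankavich}, and $R_f$ is bounded. Without symmetry, $R_f$ was long known only to grow at most like a power of $t$. Up to logarithms or arbitrarily small losses, the exponent was lowered to $2/3$ by Rein~\cite{ReinGrowth}, to $2/7$ and $6/25$ by Pallard~\cite{PallardA,PallardB}, to $2/11$ by Chen and Zhang~\cite{ChenZhang}, to $2/15$ by Chen and Li~\cite{ChenLi}, and to $2/21$ by Wang~\cite{WangGrowth}. Wang then removed the growth altogether.

\begin{theorem}[Wang {\cite[Theorem~1.1]{Wang}}]\label{thm:main}
If $0\leq f_0\in C_c^1(\R^3_x\times\R^3_v)$, then the global classical solution of \eqref{eq:VP} satisfies
\[
\sup_{t\geq0}R_f(t)\leq C(f_0)<\infty.
\]
\end{theorem}

The proof in~\cite{Wang} is the only earlier one we know. It derives weighted space-time density estimates from Brenier's optimal transport map, in the spirit of Serre's compensated integrability. These enter a nonlinear bootstrap for a fifth-order moment and a fourth-order force integral, whose output is then transferred to single trajectories. The bound of Chen and Li is used as an a priori estimate. The proof below needs none of these ingredients. Its constant depends only on $\|f_0\|_\infty$ and on the radius $R_0$ of a ball about the origin containing $\operatorname{supp}f_0$.

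\subsection{Expanding coordinates}

We may assume $f_0\not\equiv0$. Label the characteristics $(X_i,V_i)$ by their initial points $i\in\Gamma=\operatorname{supp}f_0$. We use the expanding coordinates of~\cite{Wang} (see also~\cite{DolbeaultRein}), divided by a large constant $L\geq1$:
\begin{equation}\label{eq:coordinates}
\tau=\log(1+t),\qquad y_i=\frac{X_i}{L(1+t)},\qquad w_i=\frac{V_i}{L}-y_i.
\end{equation}
A dot stands for $\dd/\dd\tau$, so that $\dot y_i=w_i$. We shall prove that the particles never leave a fixed region of the $(y,w)$ space.

\begin{proposition}\label{prop:region}
Let $\eps=10^{-3}$. If $L$ is large enough in terms of $\|f_0\|_\infty$ and $R_0$, then
\[
|y_i|<1\quad\text{and}\quad |y_i+\eps^{-1}w_i|<1\qquad\text{for all } i\in\Gamma,\ \tau\geq0.
\]
\end{proposition}

Since $V_i/L=(1-\eps)y_i+\eps(y_i+\eps^{-1}w_i)$, this gives Theorem~\ref{thm:main} with $C(f_0)=L$.

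\begin{remark}
In~\cite{Wang}, Theorem~\ref{thm:main} is deduced from the decay estimate $|w_i|\leq C(1+\tau)^{-3/2}$. Our argument neither uses nor proves that estimate.
\end{remark}

\subsection{Proof strategy}

Since $\dot y=w$, a bound on $w$ alone does not bound $y$. Instead of showing that $w$ is small at late times, we show that its outward part is small near the edge of the cloud. For a unit vector $n$, let $d=1-n\cdot y$ be the distance to a tangent plane of the unit ball, and let $u=n\cdot w$ be the speed towards that plane. The inequality $|y+\eps^{-1}w|\leq1$ says exactly that $u\leq\eps d$ for every $n$. A particle obeying this speed limit never reaches the plane. We propagate the limit by two observations.

First, as long as the speed limit holds, energy cannot move quickly towards the plane either. The suitably normalized energy in $\{d\leq b\}$ therefore stays of size $L^{-2}b^4$.

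Second, consider a parallel plane carried by a fast particle. It overtakes the slower particles, so their energy crosses it in one direction only. The total flux is bounded by the energy initially ahead of the plane, and this flux controls the force that the slower particles exert. We need no information on how they are accelerated. The remaining particles are themselves fast, and an induction on the speed controls their acceleration. The resulting force is too weak to break the speed limit.

Several tools are borrowed. Splitting the force at a radius that depends on the velocity, over time intervals on which velocities change little, comes from~\cite{Pfaffelmoser,Schaeffer}; speed-dependent time scales are also central in~\cite{PallardB,ChenLi}. Energies localized by a spatial cutoff are a standard tool for plasmas of infinite charge~\cite{CCM}. The derivative of the potential along a characteristic is computed as in~\cite{WangGrowth}, and \eqref{eq:passage} is a variant of the integration by parts in the passage lemma of~\cite{Wang}. The flux bound is analogous to the light-cone energy estimate for the Vlasov--Maxwell system~\cite{GlasseySchaeffer} and to the monotonicity of the mass ahead of a soliton~\cite{MartelMerle}. To our knowledge, the two observations above are new for this problem.

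Section~\ref{sec:preparations} contains the energy identity and some elementary bounds. Section~\ref{sec:energy} proves the first observation. Section~\ref{sec:characteristics} proves the second and concludes.

\section{Preparations}\label{sec:preparations}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\|f_0\|_\infty$ and $R_0$. In particular, $C$ never depends on $L$ or on time. ``For large $L$'' means for $L$ larger than such a constant. All time intervals are compact. From the start, we take $L$ so large that
\begin{equation}\label{eq:initial}
|y_i(0)|\leq\frac12,\qquad |w_i(0)|\leq\frac\eps8\qquad(i\in\Gamma).
\end{equation}

\subsection{Basic estimates}

Define a number $N$ and a measure $\nu$ on $\Gamma$, both depending on time, by
\[
N=L^3e^{2\tau},\qquad \dd\nu=e^\tau f_0\dd x\dd v,\qquad\text{and write}\qquad \av{g}=\int_\Gamma g_j\dd\nu_j .
\]
Since $N\geq L^3$, any fixed negative power of $N$ is small for large $L$. With $K_{ij}=K(y_i-y_j)$, the characteristic equations become
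\begin{equation}\label{eq:motion}
\dot y_i=w_i,\qquad \dot w_i=-w_i+\frac1N\int K_{ij}\dd\nu_j .
\end{equation}
The map $(y,w)\mapsto(x,v)$ has Jacobian $L^6e^{3\tau}$, and $f\leq\|f_0\|_\infty$. Hence, for Borel functions $G\geq0$,
\begin{equation}\label{eq:density}
\av{G(y,w)}\lesssim N^2\iint_{\R^6}G\dd y\dd w .
\end{equation}
The absolute force, the potential and the energy of a particle are
\[
F_i=\frac1N\int|K_{ij}|\dd\nu_j,\qquad
U_i=\frac1N\int|y_i-y_j|\,|K_{ij}|\dd\nu_j=\frac{U(t,X_i)}{L^2},\qquad
H_i=|w_i|^2+U_i .
\]
Both terms of $H_i$ are nonnegative. This is where the repulsive sign is used.

\begin{lemma}\label{lem:identity}
On a time interval, let $\phi_i(\tau)$ be Borel in $i$ and $C^1$ in $\tau$, with $\phi$ and $\dot\phi$ bounded. Then
\begin{equation}\label{eq:identity}
\frac{\dd}{\dd\tau}\av{\phi H}=\av{\dot\phi H}-\av{\phi|w|^2}
+\frac1N\iint(\phi_j-\phi_k)\,K_{jk}\cdot w_j\dd\nu_j\dd\nu_k .
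\end{equation}
\end{lemma}

\begin{proof}
The continuity equation gives $\partial_tU(t,x)=\iint K(x-x')\cdot v\,f(t,x',v)\dd x'\dd v$. Together with $\nabla_xU=-E$ and $V=L(y+w)$, this yields
\[
\dot U_j=\frac1N\int K_{jk}\cdot(y_k+w_k-y_j-w_j)\dd\nu_k=-U_j+\frac1N\int K_{jk}\cdot(w_k-w_j)\dd\nu_k .
\]
By \eqref{eq:motion}, it follows that
\[
\dot H_j+H_j=-|w_j|^2+\frac1N\int K_{jk}\cdot(w_j+w_k)\dd\nu_k .
\]
Insert this in $\frac{\dd}{\dd\tau}\av{\phi H}=\av{\dot\phi H}+\av{\phi(\dot H+H)}$, and exchange $j$ and $k$ in the term containing $w_k$, using $K_{kj}=-K_{jk}$. All integrals converge absolutely, since $f$ is bounded and has bounded support on the interval.
\end{proof}

Until the final proof in Section~\ref{sec:characteristics}, we fix $T>0$, consider only $\tau\in[0,T]$, and assume that
\begin{equation}\label{eq:bootstrap}
|y_i+\eps^{-1}w_i|\leq1\qquad(i\in\Gamma,\ 0\leq\tau\leq T).
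\end{equation}
We also fix a unit vector $n$ and put
\[
d_i=1-n\cdot y_i,\qquad u_i=n\cdot w_i=-\dot d_i .
\]
No constant will depend on $T$ or $n$. By \eqref{eq:bootstrap} and \eqref{eq:initial},
\begin{equation}\label{eq:limit}
u_i\leq\eps d_i,\qquad e^{\eps\tau}d_i\ \text{is nondecreasing},\qquad d_i\geq\tfrac12e^{-\eps\tau}\geq\tfrac12N^{-\eps}.
\end{equation}
As $d_i>0$ for every choice of $n$, we obtain, using \eqref{eq:bootstrap} again,
\begin{equation}\label{eq:bounded}
|y_i|<1,\qquad |w_i|\leq2\eps .
\end{equation}
Finally, \eqref{eq:motion} gives
\begin{equation}\label{eq:u}
|\dot u_i+u_i|\leq|\dot w_i+w_i|\leq F_i .
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\av{H}\lesssim L^{-2}$, $F_i\lesssim N$, and $|w_i|U_i\lesssim N^{-1/10}H_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:identity} with $\phi=1$, $\av H$ is at most its initial value $L^{-2}\iint(|v-x|^2+U(0,x))f_0\dd x\dd v$. The bound on $F_i$ follows from \eqref{eq:density} and \eqref{eq:bounded}. For the potential, separate the labels $j$ with $|y_j-y_i|\,|w_j|^2\geq N^{-4/5}$ from the others, and apply \eqref{eq:density} to the latter:
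\[
U_i\lesssim N^{-1/5}\av{|w|^2}+N\int_{|z|\leq2}\frac1{|z|}\Bigl(\frac{N^{-4/5}}{|z|}\Bigr)^{3/2}\dd z\lesssim N^{-1/5}.
\]
Now use $|w_i|U_i\leq U_i^{1/2}H_i$.
\end{proof}

\subsection{A smoothed step and particle passages}

Let $\gamma=1/40$. For $0<r\leq1$, define a step of width $r$ by
\[
\psi(s)=\int_{-\infty}^s\frac{\gamma r^\gamma}{(r+|\sigma|)^{1+\gamma}}\dd\sigma .
\]
Then $0<\psi<2$, and $\psi'$ is even and decreases with $|s|$. Direct integration gives
\begin{equation}\label{eq:tail}
\psi(s)+b\,\psi'(s)\leq2(r/b)^\gamma\qquad(s\leq-b<0).
\end{equation}
The slow decay of $\psi'$ is chosen so that
\begin{equation}\label{eq:difference}
|\psi(s)-\psi(s')|\leq\frac{4|s-s'|}{r+|s|}\lesssim r^{-\gamma}\psi'(s)\,|s-s'|\qquad(|s|\leq2,\ s'\in\R).
\end{equation}
The first inequality follows from $0<\psi<2$ if $|s-s'|\geq(r+|s|)/2$; otherwise $\psi'\leq2/(r+|s|)$ between $s$ and $s'$. The second follows from the formula for $\psi'$.

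\begin{lemma}\label{lem:passage}
Fix $i\in\Gamma$, and put $z_j=y_j-y_i$, $\xi_j=w_j-w_i$ and $a_j=\min\{|w_j|,|\xi_j|\}$. Then
\begin{equation}\label{eq:split}
F_i\lesssim Nr+\frac1{Nr}\av{a^2\psi'(|z|)} .
\end{equation}
Moreover, for every $j\in\Gamma$ and every interval $J\subset[0,T]$ with $|J|\leq1$,
\begin{equation}\label{eq:passage}
\int_J|\xi_j|^2\psi'(|z_j|)\dd\tau\lesssim1+\int_J(F_i+F_j)\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:density} and $\int_{|z|\leq R}|K|\dd z=R$, the labels with $a_j^{5/2}|z_j|\leq r$ contribute to $F_i$ at most
\[
CNr\int_{|w|\leq1}\bigl(|w|^{-5/2}+|w-w_i|^{-5/2}\bigr)\dd w\lesssim Nr .
\]
For the other labels, $1\geq a_j^2>(r/|z_j|)^{4/5}$. In particular $|z_j|>r$, so $\psi'(|z_j|)\gtrsim r^{-1}(r/|z_j|)^{6/5}$. Thus $a_j^2\psi'(|z_j|)\gtrsim r|z_j|^{-2}$, which proves \eqref{eq:split}.

Let $p$ be one of the three coordinates of $z_j$, so that $\dot p$ is the same coordinate of $\xi_j$. Then
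\[
\dot p^2\,\psi'(|z_j|)\leq\dot p^2\,\psi'(p)=\frac{\dd}{\dd\tau}\bigl(\dot p\,\psi(p)\bigr)-\ddot p\,\psi(p).
\]
Here $|\dot p|\leq1$ and $|\ddot p|\leq1+F_i+F_j$. Integrating and summing over the coordinates gives \eqref{eq:passage}.
\end{proof}

\section{Half-Space Energy Estimates}\label{sec:energy}

We now show that the speed limit keeps the energy away from the plane $\{d=0\}$.

\begin{proposition}\label{prop:energy}
For all $b>0$ and $\tau\in[0,T]$,
\[
\av{\one_{\{d\leq b\}}H}\lesssim L^{-2}b^4 .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:identity} with $\phi=d^{-4}$. By \eqref{eq:limit} and $4\eps\leq1$,
\[
\dot\phi H-\phi|w|^2=\Bigl(\frac{4u}{d}-1\Bigr)\phi|w|^2+\frac{4u}{d^5}\,U\lesssim N^{5\eps}|w|U,
\qquad |\phi_j-\phi_k|\lesssim N^{5\eps}|y_j-y_k| .
\]
The definition of $U_j$ and Lemma~\ref{lem:basic} therefore give
\[
\frac{\dd}{\dd\tau}\av{d^{-4}H}\lesssim N^{5\eps}\av{|w|U}\lesssim N^{5\eps-1/10}L^{-2}\leq e^{-\tau/10}L^{-2}.
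\]
Since $d\geq1/2$ initially, $\av{d^{-4}H}\lesssim L^{-2}$ on $[0,T]$, and the claim follows.
\end{proof}

\section{Estimates Along Individual Characteristics}\label{sec:characteristics}

Let $I=[\max\{0,T-1\},T]$ and $N_*=N(T)$, so that $e^{-2}N_*\leq N\leq N_*$ on $I$. The next proposition says that a particle moving at a speed comparable to the limit receives only a small impulse.

\begin{proposition}\label{prop:force}
The following holds for large $L$. Let $\frac12N_*^{-\eps}\leq\delta\leq2$. If a particle $i$ satisfies $u_i\geq\eps\delta/2$ and $d_i\leq2\delta$ throughout an interval $J\subset I$, then
\[
\int_JF_i\dd\tau\leq\frac{\eps\delta}{8}.
\]
\end{proposition}

\begin{proof}
Let $m=2/\eps=2000$. For $0<\lambda\leq1$, put
\[
q=\frac{\lambda\eps\delta}{2},\qquad b=\frac{2\delta}{\lambda},
\]
so that $q\leq\min\{1,b\}$, and consider the following statement.
\begin{quote}
$P(\lambda)$: if $J\subset I$ is an interval with $|J|\leq\lambda^m$, and a particle $i$ satisfies $u_i\geq q$ and $d_i\leq b$ throughout $J$, then $\int_JF_i\dd\tau\leq q/4$.
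\end{quote}
We have to prove $P(1)$.

\medskip
\noindent\emph{Step 1. The induction and the choice of the width.}
If $\lambda\leq N_*^{-\eps}$, then $P(\lambda)$ holds for large $L$, because Lemma~\ref{lem:basic} gives
\[
\int_JF_i\dd\tau\lesssim N_*\lambda^m\lesssim N_*^{1+\eps}\lambda^{m-1}q\leq N_*^{-1+2\eps}q .
\]
It therefore suffices to deduce $P(\lambda)$ from $P(\lambda/4)$ when $N_*^{-\eps}<\lambda\leq1$. Assume $P(\lambda/4)$. Let $J\subset I$ have length at most $(\lambda/4)^m$, and let $u_i\geq q$ and $d_i\leq b$ on $J$. We shall show that
\begin{equation}\label{eq:goal}
\int_JF_i\dd\tau\lesssim\frac qL .
\end{equation}
An interval of length at most $\lambda^m$ is a union of $4^m$ such intervals. Thus \eqref{eq:goal} gives $P(\lambda)$ once $L$ exceeds a constant independent of $\lambda$ and $\delta$.

We use the notation of Lemma~\ref{lem:passage} for this particle $i$, and set
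\[
A=\frac{b^4}{L^2q^2},\qquad r=\frac{b^4}{LN_*q^3}.
\]
In the present range of $\lambda$, we have $N_*^{-\eps}\leq b\leq4N_*^{\eps}$ and $q\gtrsim N_*^{-2\eps}$. Since $1\leq L\leq N_*^{1/3}$, it follows that $N_*^{-2}\leq r\leq bN_*^{-1/2}\leq1$ for large $L$. Consequently,
\begin{equation}\label{eq:small}
(r/b)^\gamma\leq N_*^{-1/80}\leq b^4,\qquad r^{-\gamma}N_*^{-1/10}\leq N_*^{-1/20}\lesssim N_*^{-1/40}q .
\end{equation}

\medskip
\noindent\emph{Step 2. The fast particles.}
Let $S$ be the closed set of labels $j$ such that $u_j(\tau_0)\geq q/2$ and $d_j(\tau_0)\leq2b$ at some time $\tau_0\in J$. It contains $i$. We claim that every $j\in S$ satisfies
\begin{equation}\label{eq:fast}
u_j\geq\frac q4\quad\text{and}\quad d_j\leq4b\quad\text{on }J,\qquad \int_JF_j\dd\tau\leq\frac q{16}.
\end{equation}
Let $J'$ be the largest subinterval of $J$ that contains $\tau_0$ and on which $u_j\geq q/4$. On $J'$ we have $d_j\leq4b$: before $\tau_0$ by \eqref{eq:limit}, and after $\tau_0$ because $d_j$ decreases. Hence $P(\lambda/4)$ gives $\int_{J'}F_j\dd\tau\leq q/16$. By \eqref{eq:u} and $|J|\leq1/10$,
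\[
u_j\geq e^{-|J|}\frac q2-e^{|J|}\frac q{16}>\frac q3\qquad\text{on }J'.
\]
By continuity, $J'=J$, which proves \eqref{eq:fast}.

Since $H_j\geq q^2/16$ and $d_j\leq4b$ on $S$, Proposition~\ref{prop:energy} gives $\nu(S)\lesssim A$ throughout $J$. Bound $\nu$ by its value at the right endpoint of $J$, and integrate first in time. Then \eqref{eq:fast} and \eqref{eq:passage} yield
\begin{equation}\label{eq:fast-integrals}
\int_J\av{\one_SF}\dd\tau\lesssim qA,\qquad \int_J\av{\one_S|\xi|^2\psi'(|z|)}\dd\tau\lesssim A .
\end{equation}

\medskip
\noindent\emph{Step 3. The energy flux of the other particles.}
Put
\[
\zeta_j=n\cdot z_j=d_i-d_j,\qquad \phi_j=\one_{S^c}(j)\,\psi(\zeta_j),\qquad D=\av{\one_{S^c}\psi'(\zeta)H}.
\]
The set $S$ does not depend on time, so Lemma~\ref{lem:identity} applies to $\phi$ on $J$.

If $d_j>2b$, then $\zeta_j\leq-b$, and \eqref{eq:tail} and \eqref{eq:small} give $\psi(\zeta_j)\leq2b^4$ and $\psi'(\zeta_j)\leq2b^3$. If $d_j\leq2b$ and $j\notin S$, then $\dot\zeta_j=u_j-u_i\leq-q/2$. By Proposition~\ref{prop:energy} and Lemma~\ref{lem:basic}, therefore,
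\begin{align}
0\leq\av{\phi H}&\leq2\av{\one_{\{d\leq2b\}}H}+2b^4\av H\lesssim L^{-2}b^4\leq qA,\label{eq:ahead}\\
\av{\dot\phi H}+\frac q2D&=\av{\one_{S^c}\psi'(\zeta)(\dot\zeta+q/2)H}\lesssim b^3\av H\lesssim L^{-2}b^3\leq qA.\label{eq:transport}
\end{align}

Now consider the last term of \eqref{eq:identity}. The pairs with $j\in S$ or $k\in S$ contribute at most $C\av{\one_SF}$, since $\phi$ and $w$ are bounded. For $j,k\notin S$, \eqref{eq:difference} gives $|\phi_j-\phi_k|\lesssim r^{-\gamma}\psi'(\zeta_j)|y_j-y_k|$. By Lemma~\ref{lem:basic} and \eqref{eq:small}, these pairs contribute at most
\[
Cr^{-\gamma}\av{\one_{S^c}\psi'(\zeta)|w|U}\lesssim r^{-\gamma}N_*^{-1/10}D\lesssim N_*^{-1/40}qD,
\]
and hence at most $qD/4$ for large $L$. Combining these bounds with \eqref{eq:transport} and dropping the term $-\av{\phi|w|^2}$, we find
\[
\frac{\dd}{\dd\tau}\av{\phi H}+\frac q4D\lesssim qA+\av{\one_SF}.
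\]
Integration over $J$, with \eqref{eq:ahead} and \eqref{eq:fast-integrals}, gives $\int_JD\dd\tau\lesssim A$. Since $|w|^2\leq H$ and $|\zeta|\leq|z|$,
\begin{equation}\label{eq:slow-integral}
\int_J\av{\one_{S^c}|w|^2\psi'(|z|)}\dd\tau\lesssim A .
\end{equation}

\medskip
\noindent\emph{Step 4. Closing the induction.}
By \eqref{eq:fast-integrals} and \eqref{eq:slow-integral}, $\int_J\av{a^2\psi'(|z|)}\dd\tau\lesssim A$. Hence \eqref{eq:split} and the choice of $r$ give
\[
\int_JF_i\dd\tau\lesssim|J|N_*r+\frac A{N_*r}=\frac qL\Bigl(|J|\frac{b^4}{q^4}+1\Bigr).
\]
Finally, $|J|(b/q)^4\leq(4/\eps)^4\lambda^{m-8}\lesssim1$. This proves \eqref{eq:goal}.
\end{proof}

It remains to remove the assumption \eqref{eq:bootstrap}.

\begin{proof}[Proof of Proposition~\ref{prop:region} and Theorem~\ref{thm:main}]
Fix $L$ so large that \eqref{eq:initial} and Proposition~\ref{prop:force} hold. The function $\max_{i\in\Gamma}|y_i+\eps^{-1}w_i|$ is continuous in $\tau$ and is initially less than $1$. Suppose that it reaches $1$, and let $T>0$ be the first time it does. Then \eqref{eq:bootstrap} holds. Choose a label $i$ attaining the maximum at time $T$, and set
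\[
n=y_i(T)+\eps^{-1}w_i(T),\qquad \delta=d_i(T),\qquad q=\frac{\eps\delta}2 .
\]
Then $|n|=1$ and $u_i(T)=\eps\delta=2q$. By \eqref{eq:limit} and \eqref{eq:bounded}, we have $\frac12N_*^{-\eps}\leq\delta\leq2$, and $d_i\leq e^\eps\delta\leq2\delta$ on $I$.

Let $[s,T]$ be the longest subinterval of $I$ ending at $T$ on which $u_i\geq q$. By \eqref{eq:u} and Proposition~\ref{prop:force},
\begin{equation}\label{eq:contact}
2q=u_i(T)\leq e^{s-T}u_i(s)+\frac q4 .
\end{equation}
By maximality, $u_i(s)=q$, or $s=T-1$, or $s=0$. In each case $e^{s-T}u_i(s)\leq q$. This is clear in the first case. In the second, \eqref{eq:limit} gives $e^{-1}u_i(s)\leq e^{\eps-1}\eps\delta\leq q$. In the third, $T\leq1$, so $\delta\geq1/4$ by \eqref{eq:limit}, and $u_i(0)\leq\eps/8\leq q$ by \eqref{eq:initial}. Thus \eqref{eq:contact} gives $2q\leq5q/4$, which is impossible.

Hence $|y_i+\eps^{-1}w_i|<1$ for all labels and all times, and then $|y_i|<1$ by \eqref{eq:bounded}. This proves Proposition~\ref{prop:region}, and so $|V_i|<L$. The flow carries $\Gamma$ onto $\operatorname{supp}f(t)$, so $R_f(t)\leq L$ for every $t\geq0$.
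\end{proof}

\end{document}
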